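# Sharp Entropy Inequalities for Linear Combinations: From Continuous to Discrete Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy power inequality gives the smallest differential entropy of a linear combination of independent random variables. For discrete variables of large entropy, sharp counterparts are known for unweighted sums, and the effect of coefficients has been determined for cardinalities of sumsets. This paper determines the sharp constant for the Shannon entropy of weighted sums, with integer, algebraic or matrix coefficients. The constant is the Gaussian constant of the continuous problem plus a lattice term that generalizes the greatest common divisor. A single formula yields the entropy version of Bukh's problem on sums of linear transformations, the sharp bound for every linear form in i.i.d. complex variables, and a discrete Zamir–Feder inequality. The proof reverses a discretization argument developed for compute–forward.

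**Index Terms.** Entropy power inequality, discretization, lattices, sums of dilates, operator capacity.

## I. Introduction

Suppose that several independent discrete random variables are combined linearly, and that we ask how much entropy the combination must gain. For continuous variables, the answer is given by the entropy power inequality [2], [3] and its matrix extensions [4], [5], and the extremal distributions are Gaussian. A discrete variable may be deterministic, so a positive gain can be expected only when the entropy is large. Tao [6] proved that i.i.d. variables in a torsion-free abelian group satisfy
$$H(X_1+X_2)\ge H(X_1)+\tfrac12\log 2-o(1)\qquad\text{as } H(X_1)\to\infty .$$
Later work gave non-asymptotic bounds [7] and treated longer sums under log-concavity [8]. Recently, Liu [9] proved Tao's monotonicity conjecture for longer sums, and Wang [10] obtained sharp bounds for summands with different distributions. Since $H(aX)=H(X)$ for $a\neq0$, bounds for unweighted sums do not detect coefficients. To our knowledge, the sharp constant was unknown even for $X_1+2X_2$.

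The parallel question for cardinalities is well developed. Bukh [11] determined the minimal growth of $|a_1A+\dots+a_kA|$ for integer coefficients. Krachun and Petrov [12] and Conlon and Lim [14] treated algebraic coefficients. Bukh's conjecture for matrix coefficients was corrected and proved for two summands by Conlon and Lim [13], and it was proved in general by Yan [15]. These results give no lower bound on entropy, and the constants differ. For example, $\log(|A+2\cdot A|/|A|)$ is asymptotically at least $\log 3$, whereas the entropy constant will turn out to be $\frac12\log5$.

This paper solves the entropy problem. Our starting point is the discretization approach of Pastore, Lim, Feng, Nazer and Gastpar [1], which builds on Rényi [16] and on Makkuva and Wu [17]. Its key idea is that quantization commutes with an integer matrix up to a bounded carry. This carry becomes negligible at fine resolution, once the index of the output lattice is accounted for. For two independent copies of a quantized Gaussian $X=\lfloor\nu G\rfloor$, it gives
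$$H(a_1X_1+a_2X_2)-H(X)\ \longrightarrow\ \tfrac12\log(a_1^2+a_2^2)-\log\gcd(a_1,a_2).\tag{1}$$
We show that no distribution of large entropy does asymptotically better. The difficulty is that such a distribution need not resemble a quantized density. It may be supported on several unrelated scales, or favor residue classes that interact with the coefficients.

We therefore run the discretization backwards. A discrete source is split into its residue modulo a lattice and its position within the coset, and the position is made continuous by a dither. The residue contributes the gcd term in (1), and the position contributes the Gaussian term. This gives an exact inequality in which each output is perturbed by a carry. The main step is to move the lattice, by a symmetry of the coefficients that depends on the source, so that the carry becomes negligible. No Freiman-type structure theorem is needed.

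Sections II and III fix the notation and the problem. Section IV collects the tools and credits their origins. Section V states the main theorem, Section VI evaluates it in three cases, and Section VII concludes. The longer proofs are in the Appendices.

## II. Notation

Logarithms are natural. We write $H$ for Shannon entropy, $h$ for differential entropy, and $P_X$ for the distribution of $X$. The floor acts entrywise. A primed random variable is an independent copy unless stated otherwise. A *lattice* in $\mathbb Q^d$ is a finitely generated subgroup of rank $d$, and $\det\Lambda$ is its covolume.

For finitely supported variables $A,Z$ in an abelian group, taken independent, and for a group element $g$, we put
$$N(A;Z)=H(A+Z)-H(A)=I(Z;A+Z),\qquad \tau(A;g)=\|P_{A+g}-P_A\|_1 .$$
The quantity $N(A;Z)$ depends only on the two distributions. In particular, $N(A;A)=H(A+A')-H(A)$. The function $\tau(A;\cdot)$ is even and subadditive.

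## III. General Problem Statement

**Definition 1 (Linear system).** A *system* consists of

- disjoint nonempty finite sets $\mathcal I$ of sources and $\mathcal J$ of outputs, with a dimension $d_v\ge1$ for each $v\in\mathcal I\cup\mathcal J$;
- finitely many links, at least one into each output, where link $e$ leads from a source $s(e)$ to an output $t(e)$ and carries a matrix $L_e\in\mathbb Q^{d_{t(e)}\times d_{s(e)}}$;
- positive real weights $\alpha_i$, $i\in\mathcal I$, and $\beta_j$, $j\in\mathcal J$.

An *input* $X=(X_i)_{i\in\mathcal I}$ is a tuple of finitely supported distributions on the spaces $\mathbb Q^{d_i}$. Each link is fed with its own independent copy $X_e$ of $X_{s(e)}$. The outputs and the *entropy gap* are
$$Y_j=\sum_{t(e)=j}L_eX_e,\qquad \Delta(X)=\sum_j\beta_jH(Y_j)-\sum_i\alpha_iH(X_i).$$
With $H(X)=\sum_iH(X_i)$, the problem is to determine
$$\Delta^*=\lim_{\eta\to\infty}\ \inf\{\Delta(X):H(X)\ge \eta\}.$$

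Restricting to integer-valued inputs does not change $\Delta^*$, because denominators can be cleared. Neither does allowing all inputs of finite entropy. Indeed, if $\tilde X_e$ equals $X_e$ on a growing finite set and is zero elsewhere, then $H(X_e-\tilde X_e)\to0$, so every entropy above converges.

For a tuple $U=(U_i)$ of subgroups, write $(LU)_j=\sum_{t(e)=j}L_eU_{s(e)}$. For a tuple of rational subspaces, let
$$\delta(U)=\sum_j\beta_j\dim(LU)_j-\sum_i\alpha_i\dim U_i .$$

**Definition 2 (Stability).** A system is *semistable* if $\sum_i\alpha_id_i=\sum_j\beta_jd_j$ and $\delta(U)\ge0$ for all $U$. It is *stable* if, in addition, $\delta(U)>0$ except when all $U_i=0$ or all $U_i=\mathbb Q^{d_i}$. It is *coloop-free* if the images of the links into each output span that output space even after any one link is deleted.

Stability is the usual notion for quiver representations [18]. Semistability forces the links into each output to span the output space.

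## IV. Preliminaries

### A. Quantization, and the Gaussian and lattice terms

**Lemma 1** ([1, Lemmas 6, 7 and 10]). *Let $Z\in\mathbb R^n$ be absolutely continuous with $h(Z)$ and $H(\lfloor Z\rfloor)$ finite, and let the integer matrix $T$ map $\mathbb Z^n$ onto $\mathbb Z^m$. Then $h(Z)\le H(\lfloor Z\rfloor)$, and as the integer $\nu$ tends to infinity,*
$$H(\lfloor\nu Z\rfloor)-n\log\nu\to h(Z),\qquad H(T\lfloor\nu Z\rfloor)-H(\lfloor\nu TZ\rfloor)\to0 .$$

The two terms in (1) generalize as follows.

**Definition 3.** For a semistable system, positive definite real matrices $K_i$ and lattices $\Lambda_i\subset\mathbb Q^{d_i}$, let
$$\gamma_{\mathbb R}(K)=\frac12\sum_j\beta_j\log\det\Big(\sum_{t(e)=j}L_eK_{s(e)}L_e^{\mathsf T}\Big)-\frac12\sum_i\alpha_i\log\det K_i,$$
$$\gamma_{\mathbb Z}(\Lambda)=\sum_i\alpha_i\log\det\Lambda_i-\sum_j\beta_j\log\det(L\Lambda)_j .$$
Put $\Gamma_{\mathbb R}=\inf_K\gamma_{\mathbb R}(K)$ and $\Gamma_{\mathbb Z}=\inf_\Lambda\gamma_{\mathbb Z}(\Lambda)$.

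For integer matrices and $\Lambda_i=\mathbb Z^{d_i}$, the number $\det(L\Lambda)_j$ is the product of the elementary divisors of the block row $[L_e]_{t(e)=j}$. This is the correction that appears in the algebraic entropy of [1].

### B. Finite groups and rational vector spaces

We use the following theorem on noncommutative rank [19], [20]. Let $\mathcal B\subset\mathbb Q^{n\times n}$ be a linear space with $\dim\sum_{B\in\mathcal B}BW\ge\dim W$ for every subspace $W\subset\mathbb Q^n$. Then $\mathcal B\otimes\mathbb Q^{r\times r}$ contains an invertible matrix for some $r$.

**Lemma 2.** *For a semistable system with rational weights, there are a positive integer $m$, with all $m\alpha_i$ and $m\beta_j$ integers, and an invertible map*
$$M:\bigoplus_i(\mathbb Q^{d_i})^{m\alpha_i}\to\bigoplus_j(\mathbb Q^{d_j})^{m\beta_j}$$
*in which each block from a copy of $i$ to a copy of $j$ is an integer combination of the matrices on the links from $i$ to $j$.*

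**Lemma 3.** *Replace the spaces $\mathbb Q^{d_v}$ by finite abelian groups and the $L_e$ by homomorphisms. If $\sum_j\beta_j\log|(LU)_j|\ge\sum_i\alpha_i\log|U_i|$ for all tuples of subgroups, then $\Delta(X)\ge0$ for all inputs.*

**Lemma 4.** *In a semistable system with rational weights, $\Delta(X)\ge0$ for all inputs.*

These lemmas are proved in Appendix A. Lau and Nair [21] showed that subgroups are extremal for the finite-group analogue of the inequality in [5]. Lemma 3 is a version in which copies of one source share one subgroup. Its proof uses Arıkan's polarization [22], in the spirit of the doubling argument of [23].

### C. Continuous sources

**Lemma 5.** *Consider a semistable system. For each $i$, let $Z_i\in\mathbb R^{d_i}$ be bounded with a bounded density, and let $T_i$ be a jointly distributed variable with finitely many values. Feed the links with independent copies $(Z_e,T_e)$, and put $T=(T_e)_e$. Then*
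$$\sum_j\beta_j\,h\Big(\sum_{t(e)=j}L_eZ_e\,\Big|\,T\Big)-\sum_i\alpha_i\,h(Z_i|T_i)\ge\Gamma_{\mathbb R}.$$

The proof, in Appendix B, is the argument of Stam [2] and Blachman [3] with a matrix Fisher information inequality as in Zamir [24]. Without identical copies and conditioning, the statement is contained in [5].

### D. Entropy increments and almost periods

Parts (a)–(e) of the next lemma belong to the standard entropic sumset calculus [6], [25].

**Lemma 6.** *For finitely supported variables and a homomorphism $L$, the following hold.*

- (a) *$N(LA+B;LZ)\le N(A;Z)$ if $B$ is independent of $A$.*
- (b) *$N(A;Z)\le N(A;B)+N(B;Z)$.*
- (c) *$N(A;Z_1)\le N(A;Z_1+Z_2)\le N(A;Z_1)+N(A;Z_2)$ if $Z_1,Z_2$ are independent.*
- (d) *$N((A_1,A_2);(Z_1,Z_2))\le N(A_1;Z_1)+N(A_2;Z_2)$ if $A_1,A_2$ are independent, for any joint law of $Z_1,Z_2$.*
- (e) *$N(A;-A)\le2N(A;A)$.*
- (f) *$N(A;Z)\le|S|\max_{g,g'\in S}\tau(A;g-g')$, where $S$ is the support of $Z$.*

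**Lemma 7 (Almost periods).** *For all $\kappa\ge1$ and $r\in\mathbb N$ there are constants $c,\eta_0$ with the following property. Let $\Phi$ be finitely supported in an abelian group $G$, with $H(\Phi)\ge\eta_0$ and $N(\Phi;\Phi)\le\kappa$. For $\ell=1,\dots,r$, let $A_\ell,Z_\ell$ be independent and finitely supported in an abelian group $G_\ell$, and let $B_\ell:G\to G_\ell$ be a homomorphism. Assume that*
$$N(A_\ell;Z_\ell)\le\kappa,\qquad N(Z_\ell;B_\ell\Phi)\le\kappa .$$
*Then some nonzero $\varphi\in G$ satisfies $\tau(A_\ell+Z_\ell;B_\ell\varphi)\le c/\log H(\Phi)$ for every $\ell$.*

Both lemmas are proved in Appendix C. Lemma 7 is an entropy form of the sampling method of Croot and Sisask [26], with the sampling error controlled by soft covering [27].

## V. A General Formula for the Entropy Gap

**Theorem 1.** *For every stable, coloop-free system, $\Gamma_{\mathbb R}$ and $\Gamma_{\mathbb Z}$ are finite, and*
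$$\Delta^*=\Gamma_{\mathbb R}+\Gamma_{\mathbb Z}.$$
*Moreover, there is a constant $c$, depending only on the system, such that every input satisfies*
$$\Delta(X)\ \ge\ \Gamma_{\mathbb R}+\Gamma_{\mathbb Z}-\frac{c}{\log(2+H(X))}.\tag{2}$$
*The value $\Delta^*$ is approached by Gaussian vectors quantized to suitable lattices.*

The proof occupies Appendix D. Neither hypothesis can simply be dropped.

*Remark 1.* If $\delta(U)<0$ for some $U$, uniform distributions on large lattice boxes in the $U_i$ give $\Delta^*=-\infty$. Semistability is not sufficient either. For $X_1+X_2$ in $\mathbb Q^2$, the formula gives $\log2$, while sources on a line approach $\frac12\log2$.

*Remark 2.* Take one source $(x_1,x_2)\in\mathbb Q^2$ of weight $1$, with outputs $x_1$, $x_2$ and $x_1+x_2$ of weight $2/3$ each. This system is stable, with $\Gamma_{\mathbb R}=\frac12\log\frac43$ and $\Gamma_{\mathbb Z}=0$, but each output has only one link. Let the source be uniform on $\{1,\dots,n\}^2$ with probability $\varepsilon$ and zero otherwise. Then $\Delta=O(\varepsilon\log(1/\varepsilon))$ uniformly in $n$, so $\Delta^*=0$.

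## VI. Special Cases

In Subsections A and B, the variables $X_1,\dots,X_k$ are independent copies of $X$. There is one source and one output, both of weight one.

### A. Sums of linear transformations

Following [13], call $L_1,\dots,L_k\in\mathbb Z^{d\times d}$ *irreducible* if there are no nonzero proper subspaces $U,W\subset\mathbb Q^d$ of equal dimension with all $L_iU\subset W$. Call them *coprime* if $|\det P\det Q|\ge1$ whenever $P,Q\in\mathrm{GL}_d(\mathbb Q)$ make every $PL_iQ$ integral. Gurvits's operator capacity [28] is
$$\operatorname{cap}(L)=\inf_{K\succ0}\frac{\det\sum_iL_iKL_i^{\mathsf T}}{\det K}.$$

**Corollary 1.** *Let $k\ge2$, and let $L_1,\dots,L_k$ be nonzero, irreducible and coprime. For $X\in\mathbb Z^d$, as $H(X)\to\infty$,*
$$H(L_1X_1+\dots+L_kX_k)\ge H(X)+\tfrac12\log\operatorname{cap}(L)-O\big(1/\log H(X)\big),$$
*and the constant $\frac12\log\operatorname{cap}(L)$ is best possible.*

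*Proof.* Fix $i$ and let $W\ne0$ be the sum of the images of the other matrices. Suppose that $W$ is proper. The preimage $L_i^{-1}W$ contains a subspace $U$ with $\dim U=\dim W$, and every matrix maps $U$ into $W$. This contradicts irreducibility, so the system is coloop-free. Irreducibility also gives $\dim LU>\dim U$ for nonzero proper $U$, so the system is stable.

Taking $Q$ and $P^{-1}$ to be bases of $\Lambda$ and $L\Lambda$ shows that $\gamma_{\mathbb Z}(\Lambda)\ge0$. Integrality gives $\gamma_{\mathbb Z}(\mathbb Z^d)\le0$. Hence $\Gamma_{\mathbb Z}=0$. ∎

By Minkowski's determinant inequality, the constant is at least $\frac d2\log\sum_i|\det L_i|^{2/d}$. This weaker bound is the direct entropy analogue of Bukh's conjecture. Corollary 1 is sharp even when the matrices do not commute or are all singular.

### B. Sums of dilates

**Corollary 2.** *Let $k\ge2$, let $\lambda_1=1,\lambda_2,\dots,\lambda_k$ be nonzero complex numbers, and let $X$ range over finitely supported complex variables. If the $\lambda_i$ are algebraic, then*
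$$\liminf_{H(X)\to\infty}\Big\{H\Big(\sum_i\lambda_iX_i\Big)-H(X)\Big\}=\frac12\sum_{\sigma:F\to\mathbb C}\log\sum_i|\sigma\lambda_i|^2-\log\operatorname{Nm}\mathfrak a,\tag{3}$$
*where $F=\mathbb Q(\lambda_1,\dots,\lambda_k)$, the sum is over its embeddings, and $\mathfrak a$ is the fractional ideal generated by the $\lambda_i$. If some $\lambda_i$ is transcendental, the left side is $+\infty$.*

The proof is in Appendix E. The right side of (3) is $[F:\mathbb Q]$ times the logarithmic $\ell^2$ height of $(\lambda_1:\dots:\lambda_k)$. In particular, the limit in (1) is optimal. The sharp constants for $X_1+2X_2$ and $X_1+\sqrt2X_2$ are $\frac12\log5$ and $\log3$.

### C. Several combinations of independent inputs

Now let $X_1,\dots,X_n$ be independent integer variables with possibly different distributions. Let $A\in\mathbb Z^{m\times n}$ have rank $m$, with $1\le m<n$. Write $A_S$ for the submatrix with column set $S$. A *basis* is an $m$-element set $B$ with $\det A_B\ne0$.

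**Corollary 3 (Discrete Zamir–Feder inequality).** *Let $\alpha_i>0$ satisfy $\sum_i\alpha_i=m$ and $\sum_{i\in S}\alpha_i<\operatorname{rank}A_S$ for every nonempty proper $S$. As $\sum_iH(X_i)\to\infty$,*
$$H\big(A(X_1,\dots,X_n)^{\mathsf T}\big)\ge\sum_i\alpha_iH(X_i)+\Gamma_{\mathbb R}+\Gamma_{\mathbb Z}-o(1),$$
*and the constant is best possible. Here the links are the columns of $A$, and the output has weight one. If $A$ is totally unimodular, the constant equals*
$$\tfrac12\max\{H(B):B\text{ is a random basis with }\mathsf P\{i\in B\}=\alpha_i\text{ for all }i\}.$$

*Proof.* The hypothesis is stability. It gives $\alpha_i<1$, so the columns other than $i$ have rank greater than $m-\alpha_i>m-1$. The system is therefore coloop-free.

Let $A$ be totally unimodular. By Edmonds's description of the matroid base polytope, $\alpha$ is a convex combination of indicator vectors of bases. For $\Lambda_i=c_i\mathbb Z$ with rational $c_i>0$, the covolume of $L\Lambda$ is $\gcd_B\prod_{i\in B}c_i$. Its $p$-adic valuation is $\min_B\sum_{i\in B}v_p(c_i)\le\sum_i\alpha_iv_p(c_i)$. Hence $\gamma_{\mathbb Z}\ge0$, with equality when all $c_i=1$. By the Cauchy–Binet formula,
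$$2\Gamma_{\mathbb R}=\inf_{\theta\in\mathbb R^n}\Big\{\log\sum_Be^{\sum_{i\in B}\theta_i}-\sum_i\alpha_i\theta_i\Big\},$$
which is the convex dual of the stated entropy maximization. ∎

For example, the following inequality is sharp:
$$H(X_1+X_3,\,X_2+X_3)\ge\tfrac23\big(H(X_1)+H(X_2)+H(X_3)\big)+\tfrac12\log3-o(1).$$

## VII. Conclusion

We determined the least entropy gain of a stable, coloop-free linear system with discrete inputs of large entropy. Quantized Gaussians are asymptotically extremal, and the coefficients enter through a Gaussian term and a lattice term that can be optimized separately.

Two questions remain. We do not expect the error term in (2) to be optimal. Also, systems with coloops include the Brascamp–Lieb inequalities, for which large entropy is insufficient by Remark 2. It would be interesting to know whether the same formula holds for them when the largest atom of the input tends to zero.

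## Appendix A: Proofs of Lemmas 2–4

**Lemma 2.** Scale the weights to integers. Let $\mathcal B$ be the space of square matrices $\bigoplus_i(\mathbb Q^{d_i})^{\alpha_i}\to\bigoplus_j(\mathbb Q^{d_j})^{\beta_j}$ whose blocks are rational combinations of the corresponding $L_e$. Given a subspace $W$ of the domain, let $U_i$ be the sum of its projections to the copies of $\mathbb Q^{d_i}$. Then
$$\dim W\le\sum_i\alpha_i\dim U_i\le\sum_j\beta_j\dim(LU)_j=\dim\sum_{B\in\mathcal B}BW .$$
The quoted theorem gives an invertible element of $\mathcal B\otimes\mathbb Q^{r\times r}$. Reordering coordinates and clearing denominators yields $M$. ∎

**Lemma 3.** Give each source finite side information $T_i$, copy it independently along with the source, and condition every entropy in $\Delta$ on these copies. The conditional gap depends only on $\mu=(\mu_i)$, where $\mu_i$ is the law of the random probability vector $P_{X_i|T_i}$. It is an integral of a continuous function against a product of the $\mu_i$. It therefore extends to a continuous function $\Delta(\mu)$ on the compact space of tuples of probability measures on the simplices. The same holds for
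$$\psi_i(\mu)=\iint\big[H(p*p')-\tfrac12H(p)-\tfrac12H(p')\big]\,d\mu_i(p)\,d\mu_i(p'),$$
whose integrand is nonnegative.

Suppose that every $\psi_i(\mu)$ vanishes. Then $H(p*p')=H(p)=H(p')$ for all $p,p'$ in the support of $\mu_i$. By strict concavity of entropy, $p$ is invariant under differences of points in the support of $p'$. The choice $p'=p$ shows that $p$ is uniform on a coset of a subgroup. Exchanging $p$ and $p'$ shows that this subgroup $U_i$ does not depend on $p$. Each output is then conditionally uniform on a coset of $(LU)_j$, so $\Delta(\mu)\ge0$.

Define $\mu^-$ by the sources $X_i+X_i'$ with side information $(T_i,T_i')$. Define $\mu^+$ by the sources $X_i$ with side information $(X_i+X_i',T_i,T_i')$. Their conditional entropies are $H(X_i|T_i)+\psi_i(\mu)$ and $H(X_i|T_i)-\psi_i(\mu)$, respectively. For the outputs, the chain rule and further conditioning give
$$2H(Y_j|T)\ge H(Y_j+Y_j'|T,T')+H\big(Y_j\,\big|\,(X_e+X_e')_e,T,T'\big).$$
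Hence $2\Delta(\mu)\ge\Delta(\mu^-)+\Delta(\mu^+)$.

Start without side information and apply $n$ independent fair signs to obtain $\mu^{(n)}$. Then $\Delta(X)\ge\mathsf E\,\Delta(\mu^{(n)})$. The conditional entropy of source $i$ is a bounded martingale with increments $\pm\psi_i(\mu^{(n)})$, so $\psi_i(\mu^{(n)})\to0$ almost surely. By compactness and the preceding paragraph on vanishing $\psi_i$, we have $\liminf_n\Delta(\mu^{(n)})\ge0$ almost surely. Since $\Delta$ is bounded, Fatou's lemma finishes the proof. ∎

**Lemma 4.** After clearing denominators, the matrices and inputs are integral. Take $M$ from Lemma 2. Choose a prime $p\nmid\det M$ so large that reduction modulo $p$ is injective on the supports of all $X_i$ and $Y_j$. For subspaces $U_i\subset\mathbb F_p^{d_i}$, the matrix $M$ maps $\bigoplus_iU_i^{m\alpha_i}$ injectively into $\bigoplus_j(LU)_j^{m\beta_j}$. Thus Lemma 3 applies to the reduced system, which has the same entropies. ∎

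## Appendix B: Proof of Lemma 5

Add independent Gaussian noise of covariance $K_i\succ0$ to each copy of $Z_i$, and let $f(K)$ be the resulting left side. Let $\rho_i$ be the score of the noisy source given $T_i$, and put $J_i=\mathsf E[\rho_i\rho_i^{\mathsf T}]$. The matrix $J_i$ depends smoothly on $K_i$. Data processing and the Cramér–Rao inequality give
$$K_i\preceq J_i^{-1}\preceq K_i+\operatorname{Cov}Z_i .$$
Consequently, the equations $dK_i/du=J_i^{-1}$, $K_i(0)=\varepsilon I$, have a solution for all $u\ge0$, and $K_i(u)\succeq\varepsilon e^uI$.

By de Bruijn's identity, the conditional entropy of source $i$ has derivative $\frac12\operatorname{tr}(J_iJ_i^{-1})=d_i/2$. Let $W_j$ be the noisy output, with conditional score $\rho_j$ and $J_j=\mathsf E[\rho_j\rho_j^{\mathsf T}]$. The derivative of $h(W_j|T)$ is $\frac12\operatorname{tr}(J_j\Sigma_j)$, where
$$\Sigma_j=\sum_{t(e)=j}L_eJ_{s(e)}^{-1}L_e^{\mathsf T}\succ0 .$$
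For a link $e$ into $j$, integration by parts gives $\mathsf E[\rho_e|W_j,T]=L_e^{\mathsf T}\rho_j$. Thus $\Sigma_j\rho_j$ is a conditional expectation of $\sum_{t(e)=j}L_eJ_{s(e)}^{-1}\rho_e$. The latter is a sum of independent centered vectors and has covariance $\Sigma_j$. It follows that $\Sigma_jJ_j\Sigma_j\preceq\Sigma_j$, and hence $\operatorname{tr}(J_j\Sigma_j)\le d_j$. Since $\sum_j\beta_jd_j=\sum_i\alpha_id_i$, the function $f(K(u))$ is nonincreasing.

For a fixed bounded $Z$ and independent Gaussian noise $G$ of covariance $K$,
$$0\le h(Z+G|T)-h(G)\le\tfrac12\log\det(I+K^{-1}\operatorname{Cov}Z).$$
Apply this to every source and output. As $u\to\infty$, it yields $f(K(u))-\gamma_{\mathbb R}(K(u))\to0$. Hence $f(\varepsilon I)\ge\Gamma_{\mathbb R}$.

Finally, let $\varepsilon\to0$. Each entropy converges to its noiseless value. One direction holds because independent noise increases entropy. The other follows from convergence of second moments and lower semicontinuity of relative entropy with respect to a fixed Gaussian. ∎

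## Appendix C: Proofs of Lemmas 6 and 7

**Lemma 6.** Part (a) is data processing. Part (c) follows from (a) and the identity $N(A;Z_1+Z_2)=N(A;Z_1)+N(A+Z_1;Z_2)$. For (b), use
$$N(A;Z)\le N(A;B+Z)=N(A;B)+N(A+B;Z)$$
and then (a). Part (d) is subadditivity of entropy. For (e), three independent copies of $A$ satisfy
$$H(A_1-A_2)+H(A_3)\le H(A_1-A_2,\,A_1+A_3)\le H(A_2+A_3)+H(A_1+A_3).$$

For (f), write $p_g=\mathsf P\{Z=g\}$, $P_g=P_{A+g}$ and $\bar P=\sum_gp_gP_g$. Then $|P_g-\bar P|\le\bar P/p_g$ pointwise. Bounding relative entropy by the $\chi^2$ divergence gives
$$N(A;Z)=\sum_gp_gD(P_g\Vert\bar P)\le\sum_g\|P_g-\bar P\|_1,$$
and each summand is at most $\max_{g'}\tau(A;g-g')$. ∎

**Lemma 7.** Put $\eta=H(\Phi)$, assumed large.

*Step 1: Removing large atoms.* Let $S$ be the set of atoms of probability at most $e^{-\eta/2}$, and let $q=\mathsf P\{\Phi\notin S\}$. Let $\eta_{\rm in}$ and $\eta_{\rm out}$ be the entropies conditioned on $S$ and on its complement. Then $\eta_{\rm out}\le\eta/2$, and $\bar\eta=q\eta_{\rm out}+(1-q)\eta_{\rm in}\ge\eta-\log2$. Conditioning on which copies lie in $S$,
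$$H(\Phi+\Phi')\ge q^2\eta_{\rm out}+(1-q^2)\eta_{\rm in}=\bar\eta+q(\bar\eta-\eta_{\rm out}).$$
Thus $q(\eta/2-\log2)\le\kappa+\log2$, and so $q\le1/2$.

Let $\Psi$ be $\Phi$ conditioned on $S$. Its atoms have probability at most $2e^{-\eta/2}$. Since $N$ is nonnegative and concave in the law of its second argument, $N(Z_\ell;B_\ell\Psi)\le2\kappa$.

*Step 2: Sampling.* Fix $\ell$ and omit it from the notation. Put $Y=A+Z$ and $\rho(z,y)=P_A(y-z)/P_Y(y)$. Under the joint law of $(Z,Y)$, we have $\mathsf E\log\rho\le\kappa$ and $\mathsf E[1/\rho]\le1$. Hence $\mathsf E(\log\rho)^+\le\kappa+1$.

Take independent samples $Z^{(1)},\dots,Z^{(n)}$ of $Z$. Split $\rho$ at the level $\sqrt n$, and bound the lower part by its variance and the upper part by its mean. This gives
$$\mathsf E\Big\|\frac1n\sum_{a=1}^nP_A(\cdot-Z^{(a)})-P_Y\Big\|_1\le n^{-1/4}+2\,\mathsf P\{\rho(Z,Y)>\sqrt n\}\le\epsilon_n,\tag{4}$$
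where $\epsilon_n=n^{-1/4}+4(\kappa+1)/\log n$.

*Step 3: Resampling the shift.* Let $n=\lfloor\eta/(16\kappa r)\rfloor$, and draw all samples independently of each other and of $\Psi$. Define the observation
$$O=(O_{\ell,a})_{\ell\le r,\,a\le n},\qquad O_{\ell,a}=Z_\ell^{(a)}+B_\ell\Psi .$$
Its entries are independent given $\Psi$, so $I(\Psi;O)\le2\kappa rn\le\eta/8$. Let $\tilde\Psi$ be a conditionally independent copy of $\Psi$ given $O$. Under the product of the marginals, the event $\Psi=\tilde\Psi$ has probability at most $2e^{-\eta/2}$. Data processing for relative entropy therefore gives
$$\eta/8\ge I(\Psi;\tilde\Psi)\ge\mathsf P\{\Psi=\tilde\Psi\}(\eta/2-\log2)-\log2 .$$
Hence $\Psi\ne\tilde\Psi$ with probability at least $1/2$.

By (4), the measure $\frac1n\sum_aP_{A_\ell}(\cdot-O_{\ell,a})$ has expected distance at most $\epsilon_n$ from the translate of $P_{Y_\ell}$ by $B_\ell\Psi$. The same holds with $\tilde\Psi$, because $(O,\tilde\Psi)$ and $(O,\Psi)$ have the same law. Consequently,
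$$\mathsf E\sum_\ell\tau\big(Y_\ell;B_\ell(\Psi-\tilde\Psi)\big)\le2r\epsilon_n .$$
Some nonzero value $\varphi$ of $\Psi-\tilde\Psi$ thus makes the sum at most $4r\epsilon_n=O(1/\log\eta)$. ∎

## Appendix D: Proof of Theorem 1

Write $\Gamma=\Gamma_{\mathbb R}+\Gamma_{\mathbb Z}$. Steps 1 and 2 normalize the system and prove $\Delta^*\le\Gamma$. Step 3 proves the lower bound with carries. Steps 4–6 remove the carries.

### Step 1: Normalization

The weight vectors for which the system is stable form a relatively open subset of the rational hyperplane $\sum\alpha_id_i=\sum\beta_jd_j$, since only finitely many dimension vectors occur. The given weight vector is therefore a convex combination, with positive coefficients, of rational stable weight vectors. Both $\Delta$ and $\gamma_{\mathbb Z}$ are linear in the weights. In particular, $\Delta\ge0$ by Lemma 4.

For rational stable weights, the matrix $M$ of Lemma 2 maps $\bigoplus_i\Lambda_i^{m\alpha_i}$ onto a sublattice of $\bigoplus_j(L\Lambda)_j^{m\beta_j}$. The index is
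$$|\det M|\,e^{m\gamma_{\mathbb Z}(\Lambda)}\in\{1,2,\dots\}.$$
So $\gamma_{\mathbb Z}$ takes only finitely many values below any given bound. This property passes to positive combinations. Hence $\Gamma_{\mathbb Z}$ is finite and attained for the given weights.

Replacing each $L_e$ by $S_{t(e)}^{-1}L_eS_{s(e)}$, with $S_v\in\mathrm{GL}_{d_v}(\mathbb Q)$, only relabels the values of inputs and outputs. It changes $\Gamma_{\mathbb R}$ by $\sum_i\alpha_i\log|\det S_i|-\sum_j\beta_j\log|\det S_j|$, and it changes $\Gamma_{\mathbb Z}$ by the opposite amount. Using bases of optimal lattices $\Lambda_i$ and of $(L\Lambda)_j$, we may thus assume that
$$\sum_{t(e)=j}L_e\mathbb Z^{d_{s(e)}}=\mathbb Z^{d_j}\ \text{ for all } j,\qquad \Gamma_{\mathbb Z}=0,\qquad\Gamma=\Gamma_{\mathbb R}.\tag{5}$$

### Step 2: Quantized Gaussians

Let $X_i=\lfloor\nu G_i\rfloor$ with $G_i\sim\mathcal N(0,K_i)$. By (5), Lemma 1 applies to each block row $[L_e]_{t(e)=j}$. The terms in $\log\nu$ and $\log(2\pi e)$ cancel, so $\Delta(X)\to\gamma_{\mathbb R}(K)$ while $H(X)\to\infty$. After truncation as in Section III, this gives $0\le\Delta^*\le\Gamma$. In particular, $\Gamma_{\mathbb R}$ is finite.

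### Step 3: An exact inequality with carries

Let the dithers $\xi_e$ be independent, uniform on $[0,1)^{d_{s(e)}}$, and independent of the inputs. Define the carries
$$C_j=\Big\lfloor\sum_{t(e)=j}L_e\xi_e\Big\rfloor .$$
Their supports are finite and depend only on the system. We claim that every input satisfies
$$\Delta(X)+\sum_j\beta_jN(Y_j;C_j)\ge\Gamma.\tag{6}$$

Let $T_i=X_i\bmod\mathbb Z^{d_i}$ and $R_j=Y_j\bmod\mathbb Z^{d_j}=\sum_{t(e)=j}L_eT_e$. For a common denominator $q$, these variables lie in the finite groups $q^{-1}\mathbb Z^{d_v}/\mathbb Z^{d_v}$. A subgroup at source $i$ has the form $\Lambda_i/\mathbb Z^{d_i}$ and has order $1/\det\Lambda_i$. By (5), the corresponding subgroup at output $j$ has order $1/\det(L\Lambda)_j$. The hypothesis of Lemma 3 is thus $\gamma_{\mathbb Z}(\Lambda)\ge0$, which holds. Therefore
$$\sum_j\beta_jH(R_j)\ge\sum_i\alpha_iH(T_i).\tag{7}$$

Let $Z_i$ be $X_i$ plus its dither. Given $T_i$, the dither cubes are disjoint, so
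$$H(X_i)=H(T_i)+h(Z_i|T_i).\tag{8}$$
Given $T=(T_e)_e$, the variable $Y_j+C_j$ is the quantization of $\sum_{t(e)=j}L_eZ_e$ to a fixed translate of $\mathbb Z^{d_j}$. Also, $R_j$ is determined by $Y_j+C_j$, and it is determined by $T$. Lemma 1 gives
$$H(Y_j+C_j)\ge H(R_j)+H(Y_j+C_j|T)\ge H(R_j)+h\Big(\sum_{t(e)=j}L_eZ_e\,\Big|\,T\Big).\tag{9}$$
Combining (7)–(9) with Lemma 5 proves (6).

### Step 4: Bounded increments

It remains to prove (2) for inputs with $\Delta(X)\le\Gamma$. From now on, $O(1)$ denotes a bound that is uniform over these inputs. Fix one of the rational stable weight vectors $(\alpha',\beta')$ from Step 1, and let $\Delta'$ be its gap. All gaps in the convex combination are nonnegative, so $\Delta'(X)=O(1)$.

For a link $e$ into $j$, let $Y_j^{-e}=Y_j-L_eX_e$. Form a new system by lowering $\beta_j'$ by a small rational $\varepsilon>0$ and adding $Y_j^{-e}$ as an output of weight $\varepsilon$. For the tuple of full spaces, $\delta$ is still zero, because there are no coloops. For every other nonzero tuple, $\delta$ stays positive by stability. Lemma 4, applied to the new system, gives
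$$N(Y_j^{-e};L_eX_e)=H(Y_j)-H(Y_j^{-e})\le\Delta'(X)/\varepsilon=O(1).\tag{10}$$
By Lemma 6(a) and (c),
$$N(Y_j;L_eX_{s(e)})=O(1),\qquad N(Y_j;Y_j)=O(1).\tag{11}$$
Next apply Lemma 4 to the input $(X_i+X_i')_i$, whose outputs are distributed as $Y_j+Y_j'$. We obtain
$$\sum_i\alpha_i'N(X_i;X_i)\le\Delta'(X)+\sum_j\beta_j'N(Y_j;Y_j)=O(1).\tag{12}$$

### Step 5: A ring of controlled maps

The closure argument in this step follows an idea from sum–product theory [29]. Let $V=\bigoplus_{v\in\mathcal I\cup\mathcal J}\mathbb Q^{d_v}$. Let $\mathbf X\in V$ have independent components, distributed as the $X_i$ and the $Y_j$. Define
$$\mathcal R=\{B\in\operatorname{End}_{\mathbb Q}V:\ N(\mathbf X;B\mathbf X)=O(1)\},$$
where the bound may depend on $B$. A map between two summands of $V$ is extended by zero. By (11) and (12), $\mathcal R$ contains the identity, the coordinate projections $\Pi_v$, and the $L_e$. By Lemma 6(e), it contains $-I$.

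It is also closed under products and sums. Lemma 6(a) and (b) give
$$N(\mathbf X;B_1B_2\mathbf X)\le N(\mathbf X;B_1\mathbf X)+N(\mathbf X;B_2\mathbf X).$$
Parts (a)–(d) give
$$\begin{aligned}N(\mathbf X;(B_1+B_2)\mathbf X)&\le N(\mathbf X;\mathbf X'+\mathbf X'')+N(\mathbf X'+\mathbf X'';(B_1+B_2)\mathbf X)\\&\le2N(\mathbf X;\mathbf X)+N(\mathbf X;B_1\mathbf X)+N(\mathbf X;B_2\mathbf X).\end{aligned}$$
Thus $\mathcal R$ is a ring.

Take $m$ and $M$ from Lemma 2 for the weights $(\alpha',\beta')$. We claim that the blocks of $M^{-1}$ lie in $\mathcal R$. Let $\mathbf A$ consist of $m\alpha_i'$ independent copies of each $X_i$, and let $\mathbf B$ consist of $m\beta_j'$ independent copies of each $Y_j$. The blocks of $M$ lie in $\mathcal R$, so $N(\mathbf B;M\mathbf A)=O(1)$ by Lemma 6(c) and (d). Since $M$ is invertible,
$$N(\mathbf A;M^{-1}\mathbf B)=H(M\mathbf A+\mathbf B)-H(\mathbf A)=N(\mathbf B;M\mathbf A)+m\Delta'(X)=O(1).$$
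Project to one block of $\mathbf A$ using (a), and retain one block of $\mathbf B$ using (c). This proves the claim.

Let $\mathcal A$ be the $\mathbb Q$-algebra generated by the $\Pi_v$, the $L_e$ and the blocks of $M^{-1}$. Every element of $\mathcal A$ has a positive integer multiple in $\mathcal R$.

We show that $V$ is a simple $\mathcal A$-module. An invariant subspace has the form $\bigoplus_vU_v$, with $(LU)_j\subset U_j$. Invariance under the blocks of $M^{-1}$ gives
$$\sum_j\beta_j'\dim U_j\le\sum_i\alpha_i'\dim U_i .$$
By stability, the source spaces $U_i$ are all zero or all full. In the first case, this inequality forces all $U_j=0$. In the second, all $U_j$ are full.

By Schur's lemma, the commutant $\mathcal D$ of $\mathcal A$ is a division algebra. By the double centralizer theorem, $\mathcal A$ contains every $\mathcal D$-linear endomorphism of $V$.

### Step 6: Removing the carries

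Choose a basis of $V$ over $\mathcal D$, with coordinate maps $\pi_1,\dots,\pi_u:V\to\mathcal D$. For each standard basis vector $b$ of $V$, the map $x\mapsto\pi_a(x)b$ is $\mathcal D$-linear and hence lies in $\mathcal A$. After multiplying the $\pi_a$ by a fixed positive integer, all of these finitely many maps lie in $\mathcal R$.

The coordinates determine $\mathbf X$, so some $\Phi=\pi_a(\mathbf X)$ has $H(\Phi)\ge H(X)/u$. By Lemma 6(a), $N(\Phi;\Phi)\le N(\mathbf X;\mathbf X)=O(1)$. Elements of $\mathcal D$ preserve each summand of $V$, since they commute with the $\Pi_v$. For a link $e$ and a standard basis vector $b$ of its source, we therefore have
$$N(L_eX_e;L_e\Phi b)\le N(X_{s(e)};\Phi b)=N(\mathbf X;\Phi b)=O(1).$$

Suppose that $H(X)$ is large. In view of (10), Lemma 7 applies with the indices $\ell=(e,b)$ and
$$A_\ell=Y_{t(e)}^{-e},\qquad Z_\ell=L_eX_e,\qquad B_\ell\varphi=L_e\varphi b .$$
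It yields a nonzero $\varphi\in\mathcal D$ such that, for all these pairs,
$$\tau(Y_{t(e)};L_e\varphi b)=O(1/\log H(X)).$$

The map $\varphi$ is invertible and commutes with every $L_e$. Replacing each $X_i$ by $\varphi^{-1}X_i$ thus replaces each $Y_j$ by $\varphi^{-1}Y_j$. It changes neither $\Delta(X)$ nor $H(X)$. For the new input,
$$\tau(Y_{t(e)};L_eb)=O(1/\log H(X)).$$
By (5), the columns $L_eb$ of the links into $j$ generate $\mathbb Z^{d_j}$. Subadditivity of $\tau$ gives a bound of the same order for each of the finitely many differences of values of $C_j$. Lemma 6(f) now yields
$$N(Y_j;C_j)=O(1/\log H(X)).$$

Inequality (6), applied to the new input, proves (2) for large $H(X)$. For bounded $H(X)$, it follows from $\Delta\ge0$ after increasing $c$. Together with Step 2, this proves the theorem. ∎

## Appendix E: Proof of Corollary 2

**Algebraic coefficients.** Since $F$ is infinite, some $F$-linear map $\mathbb C\to F$ is injective on the supports of $X$ and $\sum_i\lambda_iX_i$. We may therefore take $X\in F\cong\mathbb Q^d$, with $L_i$ the matrix of multiplication by $\lambda_i$. These matrices are invertible, so the system is coloop-free. Since $\lambda_1=1$, we have $U\subset LU$, with equality only for $F$-subspaces. The system is therefore stable.

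For a lattice $\Lambda$, put $\varrho=\det L\Lambda/\det\Lambda$. In bases of $\Lambda$ and $L\Lambda$, all the $L_i$ are integral. Hence the polynomial $\varrho^{-1}\prod_\sigma\sum_ix_i\,\sigma\lambda_i$ has integer coefficients. By Gauss's lemma for ideals, the coefficients of the product have greatest common divisor $\operatorname{Nm}\mathfrak a$. Thus $\varrho\le\operatorname{Nm}\mathfrak a$. Equality holds when $\Lambda$ is the ring of integers, so $\Gamma_{\mathbb Z}=-\log\operatorname{Nm}\mathfrak a$.

Let $S$ be the matrix of $x\mapsto(\sigma x)_\sigma$, so that $SL_iS^{-1}=\operatorname{diag}(\sigma\lambda_i)$. Then
$$S\Big(\sum_iL_iKL_i^{\mathsf T}\Big)S^*=(SKS^*)\circ G,\qquad G_{\sigma\sigma'}=\sum_i\sigma\lambda_i\,\overline{\sigma'\lambda_i},$$
where $\circ$ is the entrywise product. Oppenheim's inequality [30] states that $\det(P\circ G)\ge\det P\prod_\sigma G_{\sigma\sigma}$ for positive semidefinite $P$ and $G$. Hence $\gamma_{\mathbb R}(K)\ge\frac12\sum_\sigma\log G_{\sigma\sigma}$. Equality holds for $K=(S^*S)^{-1}$, which is real because complex conjugation permutes the embeddings. Theorem 1 now gives (3).

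**A transcendental coefficient.** Let $\lambda$ be one. Suppose that the gap is at most $\kappa$ along a sequence with $H(X)\to\infty$. Lemma 6 gives
$$N(X;\lambda X)=N(\lambda X;X)\le\kappa,\qquad N(X;X)\le2\kappa,\qquad N(X;\lambda^\ell X)\le\ell\kappa\quad(\ell\ge1).$$
For $Y=X+X'$, it also gives $N(Y;Y)\le4\kappa$.

Fix $n$. By Lemma 7 with $\Phi=X$, there is $\varphi\ne0$ such that $\tau(Y;\lambda^\ell\varphi)=o(1)$ for $1\le\ell\le n$. These $n$ numbers generate a group $\Lambda\cong\mathbb Z^n$. Split $Y$ into its residue $T$ modulo $\Lambda$ and its position in $\mathbb Z^n$, and dither the position. Let $C\in\{0,1\}^n\subset\Lambda$ be the carry of two dithers.

We have $H(T+T')\ge H(T)$. Thus (8), (9) and Lemma 5, applied to two identity links in dimension $n$, give
$$H(Y+Y'+C)\ge H(Y)+\tfrac n2\log2 .$$
By Lemma 6(a) and (f), the left side is $H(Y+Y')+o(1)$. Therefore $4\kappa\ge\frac n2\log2$ for every $n$, a contradiction. ∎
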